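\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mSH}{m\mathrm{SH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The complex Hessian eigenfunction]{A short proof of existence, uniqueness and $C^{1,1}$ regularity for the complex Hessian eigenfunction}
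\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu, Liu and McCleerey that the complex Hessian operator on a strongly $m$-pseudoconvex K\"ahler manifold has a unique normalized first eigenfunction, which is $C^{1,1}$ up to the boundary. A single maximum principle argument bounds both the gradient and the real Hessian. The only analytic results quoted in the proof are linear elliptic theory and the Evans--Krylov estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}
Lions \cite{Lions85} discovered that the real Monge--Amp\`ere operator has a first Dirichlet eigenvalue, much as a linear operator does, and Wang \cite{Wang94} extended this to the real Hessian operators. The complex version of the problem was taken up by Badiane--Zeriahi \cite{BZ23a,BZ23b} for domains in $\C^n$.

Let $(\ov\Omega,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, with interior $\Omega$ and non-empty smooth boundary. Given $1\leq m\leq n$ and a positive function $f$, one looks for a number $\lambda>0$ and an $m$-subharmonic function $u\in C^2(\Omega)\cap C^0(\ov\Omega)$ with
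\begin{equation}\label{eigen}
\begin{cases}
(\ddbar u)^m\wedge\omega^{n-m}=(-\lambda u)^mf^m\omega^n & \text{in }\Omega,\\
u=0 & \text{on }\de\Omega,\\
\inf_\Omega u=-1.
\end{cases}
\end{equation}
The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Chu--Liu--McCleerey {\cite[Theorem 1.1]{CLM}}]\label{main}
Let $\Omega$ be strongly $m$-pseudoconvex $($Definition \ref{def psc}$)$ and let $0<f\in C^\infty(\ov\Omega)$. Then \eqref{eigen} has a solution $(\lambda_1,u_1)$ with $\lambda_1>0$ and
\[
u_1\in\mSH(\Omega)\cap C^\infty(\Omega)\cap C^{1,1}(\ov\Omega).
\]
It is the only solution with $\lambda>0$ and $u\in\mSH(\Omega)\cap C^2(\Omega)\cap C^0(\ov\Omega)$.
\end{theorem}

\subsection{Remarks on the Proof}
The difficulty lies in a $C^2$ estimate which allows $\omega$ to be curved and the right-hand side to degenerate. In \cite{CLM}, the real Hessian is bounded by the square of the gradient, through a long analysis of third order terms in the style of \cite{CTW19} and an adaptation of the boundary estimates of Collins--Picard \cite{CP22}. The gradient is then bounded by blowing up, which relies on the Liouville theorem of Dinew--Ko\l odziej \cite{DK17}. The construction of $u_1$ also uses the existence theorem of \cite{CP22}, a monotone iteration, and the stability estimate of \cite{DK14}. We need none of these.

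Our main point is the following. Suppose that a symmetric tensor $T$ touches a variable multiple $e^{-A\rho}g$ of the metric from below, at a point $p$ and in a direction $V$; here $\rho$ is the defining function of $\Omega$. To apply the maximum principle one extends $V$ to a vector field $\xi$. Because the operator is unitarily invariant, $\nabla\xi(p)$ can be any skew-Hermitian endomorphism at almost no cost. For a suitable choice, the linearized operator $L=\tr(P\nabla^2)$ satisfies the identity
\[
L\big(e^{-A\rho}|\xi|^2\big)=e^{-A\rho}\big(-A\,L\rho+A^2|\nabla\rho|^2P(V,V)\big)\quad\text{at }p.
\]
The term linear in $A$ absorbs the curvature. The term quadratic in $A$ involves $P$ only in the direction $V$, in which $T$ is large, and this makes it harmless. Taking $T=du\otimes du$ bounds the gradient, and taking $T=\nabla^2u$ bounds the Hessian. No eigenvalue is differentiated, and no third order term is left to estimate.

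Since the gradient is now bounded first, a one-line barrier suffices at the boundary. Existence follows from one continuity path, starting at the explicit solution $\rho$. Uniqueness follows from the maximum principle in a thin collar, and uses no boundary regularity beyond continuity.

\subsection{Previous Works}
Differentiation along infinitesimal rotations is a classical device for real Hessian equations. It appears in the boundary estimates of Caffarelli--Nirenberg--Spruck \cite{CNS85} and, to second order, in the account of Krylov's estimates given by Ivochkina--Trudinger--Wang \cite{ITW04}. The work closest to our interior estimate is that of Gao--Ma--Yu--Zhang \cite{GMYZ26}, who bound the real Hessian for complex Hessian equations in flat $\C^n$ using one-parameter groups of unitary maps and dilations. A general K\"ahler manifold has no such symmetries. We use them at one point only, and the identity above pays for the resulting errors. The freedom to choose the derivative of the test field in a tensor maximum principle was exploited by Andrews \cite{And07}. Using $|\nabla u|^2$ to produce a positive term is standard, both in the interior \cite{CW01,HMW10} and in boundary barriers \cite{Guan14,CP22}.

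Gradient bounds by the maximum principle were obtained by B\l ocki \cite{Bl09} for $m=n$, and by Gu--Nguyen \cite{GN18} on small balls. Chu--Liu \cite{CL26} and Guo--Song \cite{GS26} have recently proved gradient estimates without blowing up, by way of stability estimates. Their results cover closed manifolds, whereas our argument depends on $\rho$. For the eigenvalue problem for a class of real concave operators on Euclidean domains, see Zhang \cite{Zhang25}.

Our continuity path is a variant of that of Lions \cite{Lions85}, which is also followed in \cite{Wang94,BZ23a,CLM}. The normal-normal derivative is recovered from the equation in the usual way, as in \cite{CLM}. The uniqueness proof adapts the argument of Berestycki--Nirenberg--Varadhan \cite{BNV94} for linear operators.

\subsection{Outline}
Section \ref{Background} fixes notation and states the classical facts that we use. Section \ref{Estimates} contains the $C^2$ estimate, and Theorem \ref{main} is deduced from it in Section \ref{Existence}.

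\section{Background Results}\label{Background}

\subsection{Definitions}
We use real notation throughout. Let $J$ be the complex structure, $g=\ip{\cdot}{\cdot}=\omega(\cdot,J\cdot)$ the Riemannian metric, $\nabla$ its Levi-Civita connection and $\Delta=\tr\nabla^2$. Symmetric $2$-tensors are identified with self-adjoint endomorphisms, and endomorphisms are given the operator norm.

For a symmetric $S$, the endomorphism $S^J=\frac12(S-JSJ)$ is complex linear and Hermitian. Write $\sigma_k(S^J)$ for the $k$-th elementary symmetric function of its $n$ eigenvalues, and set
\[
\Gamma=\{S\mid\sigma_k(S^J)>0\text{ for }1\leq k\leq m\},\qquad
F(S)=\Big[\tbinom nm^{-1}\sigma_m(S^J)\Big]^{1/m}.
\]
As $\omega$ is K\"ahler, $\ddbar u(\cdot,J\cdot)=(\nabla^2u)^J$. Thus a $C^2$ function $u$ lies in $\mSH(\Omega)$ exactly when $\nabla^2u\in\ov\Gamma$, and the equation in \eqref{eigen} reads
\[
F(\nabla^2u)=-\lambda fu.
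\]
We call $u$ {\bf admissible} on a set if $\nabla^2u\in\Gamma$ there.

It is classical \cite{Gar59,CNS85} that $\Gamma$ is an open convex cone, that $F$ is smooth and concave on $\Gamma$ and vanishes on $\de\Gamma$, and that the gradient $P=DF(S)$ at any $S\in\Gamma$ is positive definite. Since $F(S)$ depends only on $S^J$, the endomorphism $P$ commutes with $J$. Concavity and homogeneity give
\begin{equation}\label{concave}
\tr(PS)=F(S),\qquad \tr(PS')\geq F(S')\geq0\quad\text{for all }S'\in\ov\Gamma.
\end{equation}
For an admissible $u$ we write
\[
P=DF(\nabla^2u),\qquad L_u=\tr(P\nabla^2),\qquad\cF=\tr P.
\]
Taking $S'=g$ in \eqref{concave} gives $\cF\geq1$. Taking $S=g$ gives
\begin{equation}\label{subharmonic}
\Delta u\geq 2nF(\nabla^2u)>0.
\end{equation}

\begin{definition}\label{def psc}
The manifold $\Omega$ is {\bf strongly $m$-pseudoconvex} if there is $\rho\in C^\infty(\ov\Omega)$ with $\rho<0$ in $\Omega$, with $\rho=0$ and $d\rho\neq0$ on $\de\Omega$, and with $\ddbar\rho-c\,\omega$ $m$-positive for some $c>0$.
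\end{definition}

We fix such a $\rho$, scaled so that $\nabla^2\rho-g\in\ov\Gamma$. Then $\rho$ is admissible on $\ov\Omega$, so $h:=F(\nabla^2\rho)$ is smooth and positive on $\ov\Omega$. By \eqref{concave}, for every admissible $u$,
\begin{equation}\label{L rho}
L_u\rho\geq\cF\geq1.
\end{equation}

\subsection{Unitary invariance}
Let $\fu_p$ be the space of skew-symmetric endomorphisms of $T_p\ov\Omega$ that commute with $J$. For $M\in\fu_p$ and $S\in\Gamma$ we have $F(e^{-tM}Se^{tM})=F(S)$. Differentiating at $t=0$, and transposing one of the two terms, we get
\begin{equation}\label{invariance}
\tr(PSM)=0,\qquad\text{where }P=DF(S).
\end{equation}

If $V$ is a unit vector and $Y$ is orthogonal to $V$ and $JV$, then
\begin{equation}\label{rotation}
MX=\ip XVY+\ip X{JV}JY-\ip XYV-\ip X{JY}JV
\end{equation}
defines an element of $\fu_p$ with $MV=Y$ and $|M|=|Y|$. The four terms are mutually orthogonal and $P$ commutes with $J$, so
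\begin{equation}\label{rotation trace}
\tr(PM^TM)=2|Y|^2P(V,V)+2P(Y,Y).
\end{equation}
By adding a multiple of $J$, we see that every $Y\perp V$ equals $MV$ for some $M\in\fu_p$ with $|M|\leq2|Y|$.

\subsection{Elliptic theory}
We will twice use the following familiar form of the maximum principle.

\begin{lemma}\label{max principle}
Let $D\subset\Omega$ be open, $u$ admissible on $D$, and $c$ a function on $D$. Suppose that some $\vp\in C^2(D)$ has $\inf_D\vp>0$ and $(L_u+c)\vp<0$. If $z\in C^2(D)$ satisfies $(L_u+c)z\geq0$, and $\limsup z\leq0$ at every point of $\ov D\setminus D$, then $z\leq0$.
\end{lemma}

\begin{proof}
Otherwise $z/\vp$ attains a maximum $s>0$ at a point of $D$. There $z-s\vp$ has a maximum equal to zero, while $(L_u+c)(z-s\vp)>0$. This is impossible.
\end{proof}

We also need the estimates of Evans \cite{Evans82} and Krylov \cite{Krylov83}; see also \cite{CKNS85} and \cite[Chapter 17]{GT01}.

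\begin{theorem}[Evans--Krylov]\label{EK}
Let $w_j\in C^\infty(\ov\Omega)$ be admissible on $\ov\Omega$ and zero on $\de\Omega$. Suppose that $w_j$ and $\psi_j=F(\nabla^2w_j)$ are bounded in $C^2(\ov\Omega)$.
\begin{enumerate}
\item If $\psi_j\geq c>0$ on an open set $U\subset\Omega$, and $U'\Subset U$, then the $w_j$ are bounded in $C^{2,\alpha}(U')$ for some $\alpha>0$.
\item If $\psi_j\geq c>0$ on $\ov\Omega$, then the $w_j$ are bounded in $C^{2,\alpha}(\ov\Omega)$ for some $\alpha>0$.
\end{enumerate}
\end{theorem}

These are the usual estimates for real, concave, uniformly elliptic equations. They apply because $\nabla^2w_j$ stays in a set of the form $\{S\in\Gamma\mid |S|\leq C,\ F(S)\geq c\}$, which is compact and convex.

\section{A Priori Estimates}\label{Estimates}

This section is devoted to the following estimate, in which no positive lower bound for $\ve$ is assumed.

\begin{theorem}\label{C2}
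Let $0<\ve\leq K$ and $0\leq\lambda\leq K$. Suppose that $u\in C^\infty(\ov\Omega)$ is admissible on $\ov\Omega$ and satisfies
\begin{equation}\label{approx}
F(\nabla^2u)=\psi:=\ve h-\lambda fu,\qquad u|_{\de\Omega}=0,\qquad\min_{\ov\Omega}u=-1.
\end{equation}
Then $\|u\|_{C^2(\ov\Omega)}\leq C$, where $C$ depends only on $(\ov\Omega,\omega)$, $m$, $\rho$, $f$ and $K$.
\end{theorem}

Constants with this dependence are called uniform and are denoted by $C$. We write $L=L_u$ and $H=\nabla^2u$. Indices refer to an orthonormal frame $e_1,\dots,e_{2n}$ and are summed when repeated. By \eqref{subharmonic} we have $-1\leq u\leq0$, so
\begin{equation}\label{psi bounds}
0<\psi\leq C,\quad|\nabla\psi|\leq C(1+|\nabla u|),\quad|\nabla^2\psi|\leq C(1+|\nabla u|+|H|).
\end{equation}
Since $Lu=\psi\leq CL\rho$, the maximum principle gives $C\rho\leq u\leq0$. Hence there is a function $\gamma$ on $\de\Omega$ with
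\begin{equation}\label{gamma}
\nabla u=\gamma\nabla\rho,\qquad0\leq\gamma\leq C\qquad\text{on }\de\Omega.
\end{equation}

\subsection{Differentiating the equation}
We use the Ricci identities in the following rough form. Permuting the indices of $\nabla^3u$ changes it by $O(|\nabla u|)$, and permuting those of $\nabla^4u$ changes it by $O(|H|+|\nabla u|)$. Since $\tr(P\nabla_XH)=X\psi$ and $\cF\geq1$, it follows that
\begin{equation}\label{first derivative}
|P^{ab}(\nabla_aH)(e_b,X)|\leq C\cF(1+|\nabla u|)|X|.
\end{equation}
For any vector field $\xi$, with $\nabla\xi$ viewed as the endomorphism $X\mapsto\nabla_X\xi$, the product rule gives
\begin{equation}\label{L xi u}
L(\xi u)=P^{ab}(\nabla_aH)(e_b,\xi)+2\tr(PH\nabla\xi)+\ip{\nabla u}{P^{ab}\nabla_a\nabla_b\xi}.
\end{equation}
For any endomorphism $R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\tr(PHR)|\leq|R|\sqrt{\cF\tr(PH^2)}.
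\end{equation}

Given $p\in\Omega$, a unit vector $V\in T_p\Omega$ and $M\in\fu_p$, we define a vector field $\xi=\xi_{V,M}$ near $p$ as follows: $\xi(\exp_px)$ is the parallel transport of $V+Mx$ along the geodesic $t\mapsto\exp_p(tx)$. Then
\begin{equation}\label{xi norm}
|\xi|^2(\exp_px)=1-2\ip{MV}x+|Mx|^2.
\end{equation}
Along each geodesic through $p$, the field $\xi$ is affine in a parallel frame. Therefore
\begin{equation}\label{xi jet}
\xi=V,\qquad\nabla\xi=M,\qquad P^{ab}\nabla_a\nabla_b\xi=0\qquad\text{at }p.
\end{equation}

\begin{lemma}\label{second derivative}
For $\xi=\xi_{V,M}$ we have, at $p$,
\[
L\big(H(\xi,\xi)\big)\geq\nabla^2\psi(V,V)-2\tr(PHM^2)-C\cF\big(|H|+(1+|M|)|\nabla u|\big).
\]
\end{lemma}

\begin{proof}
Let $H(t)$ be the parallel transport to $p$ of the Hessian at $\exp_p(tV)$. Its first two derivatives at $t=0$ are $\dot H=\nabla_VH$ and $\ddot H=\nabla^2_{V,V}H$. By \eqref{xi jet},
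\[
L\big(H(\xi,\xi)\big)=P^{ab}\big[(\nabla_a\nabla_bH)(V,V)+4(\nabla_aH)(Me_b,V)+2H(Me_a,Me_b)\big].
\]
By the Ricci identities, this differs by at most $C\cF(|H|+(1+|M|)|\nabla u|)$ from
\[
Q:=\tr(P\ddot H)+4\tr(P\dot HM)-2\tr(PMHM).
\]
Now put $S(t)=e^{-tM}H(t)e^{tM}$. Parallel transport is unitary, so $F(S(t))=\psi(\exp_p(tV))$. Moreover
\[
\ddot S(0)=\ddot H+2(\dot HM-M\dot H)-2MHM+M^2H+HM^2.
\]
Differentiating $F(S(t))$ twice and using the concavity of $F$, we obtain
\[
\nabla^2\psi(V,V)\leq\tr\big(P\ddot S(0)\big)=Q+2\tr(PHM^2).\qedhere
\]
\end{proof}

\subsection{Interior gradient and Hessian estimates}
We treat two cases together, each consisting of a tensor $T$ and two non-negative functions $q$ and $E$:
\[
\begin{array}{llll}
\text{Case 1:}\quad & T=du\otimes du,\quad & q=u^2, & E=P(\nabla u,\nabla u);\\[1mm]
\text{Case 2:} & T=H, & q=|\nabla u|^2,\quad & E=\tr(PH^2).
\end{array}
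\]
In Case 2 we assume that $|\nabla u|\leq C$; this bound will be supplied by Case 1. So $q\leq C$ in both cases. Let $\tau\geq0$ be the largest eigenvalue of $T$, which is a continuous function on $\ov\Omega$. In Case 1, $\tau=|\nabla u|^2$. In Case 2, $|H|\leq2n\tau$, because $\tr H>0$.

\begin{lemma}\label{two cases}
The following hold in both cases.
\begin{enumerate}
\item Let $\eta\geq0$ be smooth. At any point where $\eta+|\nabla^2\eta|\leq B$ and $|\nabla\eta|^2\leq B\eta$, we have
\[
L(\eta q)\geq\eta E-CB\cF.
\]
\item Let $p\in\Omega$ with $\tau(p)\geq1$, let $V$ be a unit eigenvector for $\tau(p)$, and let $\xi=\xi_{V,M}$ with $M\in\fu_p$. Then at $p$ we have $\tau P(V,V)\leq E$ and
\[
L\big(T(\xi,\xi)\big)\geq-C_0\tau\cF-C(1+|M|^2)(E+\cF).
\]
Here $C_0$ and $C$ are uniform, and in particular independent of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In Case 1 we have $Lq=2E+2u\psi$ and $\nabla q=2u\nabla u$. In Case 2 we have $Lq=2E+2P^{ab}(\nabla_aH)(e_b,\nabla u)$ and $\nabla q=2H\nabla u$. Using \eqref{psi bounds} and \eqref{first derivative}, in both cases we get
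\[
Lq\geq2E-C\cF,\qquad P(\nabla q,\nabla q)\leq4qE\leq CE.
\]
Also $P(\nabla\eta,\nabla\eta)\leq B\eta\cF$. Therefore
\[
L(\eta q)\geq2\eta E-CB\cF-C\sqrt{B\cF\,\eta E}\geq\eta E-CB\cF.
\]

(2) In Case 1, $V=\pm\nabla u/|\nabla u|$, so $E=\tau P(V,V)$. The last two terms of \eqref{L xi u} vanish at $p$, by \eqref{invariance} and \eqref{xi jet}. Thus \eqref{first derivative} gives
\[
L\big((\xi u)^2\big)\geq2(\xi u)L(\xi u)\geq-C\cF|\nabla u|(1+|\nabla u|)\geq-C_0\tau\cF.
\]
In Case 2, $H^2\geq\tau^2\,V\otimes V$, so $E\geq\tau^2P(V,V)\geq\tau P(V,V)$. The second inequality follows from Lemma \ref{second derivative}, since $|H|+|\nabla^2\psi|\leq C\tau$ and, by \eqref{CS}, $2|\tr(PHM^2)|\leq|M|^2(E+\cF)$.
\end{proof}

\begin{proposition}\label{interior}
In both cases, $\max_{\ov\Omega}\tau\leq C(1+\max_{\de\Omega}\tau)$.
\end{proposition}

\begin{proof}
Set
\[
A=C_0+2,\qquad\phi=e^{-A\rho}\geq1,\qquad W=\phi-\delta q,
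\]
where $\delta\in(0,1)$ will be fixed at the end, subject to $\delta q\leq\frac12$. The constants $C$ below do not depend on $\delta$. Let $N$ be the maximum of $\tau/W$ on $\ov\Omega$, attained at $p$. Since $\frac12\leq W\leq C$, we are done if $p\in\de\Omega$ or $\tau(p)<1$. Otherwise it is enough to bound $N$. Note that
\begin{equation}\label{N tau}
N/2\leq\tau\leq N\phi\qquad\text{at }p.
\end{equation}

Let $V$ be a unit eigenvector for $\tau(p)$. Write
\[
Z:=A\nabla\rho(p)=Z'-2Y,\qquad Z'\in\operatorname{span}(V,JV),\quad Y\perp V,JV.
\]
Let $M$ be given by \eqref{rotation}, so that $MV=Y$ and $|M|\leq C$, and let $\xi=\xi_{V,M}$. The function $T(\xi,\xi)-NW|\xi|^2$ is non-positive near $p$ and vanishes at $p$. Hence, at $p$,
\begin{equation}\label{touch}
0\geq L\big(T(\xi,\xi)\big)-NL\big(\phi|\xi|^2\big)+\delta NL\big(q|\xi|^2\big).
\end{equation}

We compute the middle term. By \eqref{xi norm} and \eqref{rotation trace}, at $p$,
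\[
\nabla|\xi|^2=-2Y,\qquad L|\xi|^2=4P(Y,Y)+4|Y|^2P(V,V).
\]
Also $P(Z',Z')=|Z'|^2P(V,V)$, since $P$ commutes with $J$. Therefore
\begin{align*}
\phi^{-1}L\big(\phi|\xi|^2\big)
&=-AL\rho+P(Z,Z)+4P(Z,Y)+4P(Y,Y)+4|Y|^2P(V,V)\\
&=-AL\rho+P(Z',Z')+4|Y|^2P(V,V)\\
&=-AL\rho+|Z|^2P(V,V).
\end{align*}
Now $L\rho\geq\cF$, and $NP(V,V)\leq2\tau P(V,V)\leq2E$ by \eqref{N tau} and Lemma \ref{two cases}(2). So
\[
-NL\big(\phi|\xi|^2\big)\geq AN\phi\cF-CE.
\]

We bound the first term of \eqref{touch} by Lemma \ref{two cases}(2) and \eqref{N tau}, and the last by Lemma \ref{two cases}(1) with $\eta=|\xi|^2$. For a uniform $C_1$ independent of $\delta$, this gives
\[
0\geq(A-C_0)N\phi\cF-C_1(E+\cF)+\delta N(E-C_1\cF).
\]
Here $(A-C_0)\phi\geq2$. We fix a uniform $\delta$ which also satisfies $\delta C_1\leq1$. Then $0\geq(\delta N-C_1)(E+\cF)$, and so $N\leq C_1/\delta$.
\end{proof}

By \eqref{gamma}, Case 1 yields $|\nabla u|\leq C$ on $\ov\Omega$. Case 2 is therefore available, and we have proved
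\begin{equation}\label{reduction}
\max_{\ov\Omega}|\nabla u|\leq C,\qquad\max_{\ov\Omega}|H|\leq C\Big(1+\max_{\de\Omega}|H|\Big).
\end{equation}

\subsection{Boundary Hessian estimate}
In view of \eqref{reduction}, the next proposition finishes the proof of Theorem \ref{C2}.

\begin{proposition}\label{boundary}
We have $|H|\leq C$ on $\de\Omega$.
\end{proposition}

\begin{proof}
Fix $p\in\de\Omega$, let $\nu=\nabla\rho/|\nabla\rho|$ be the outer unit normal, and let $E=\tr(PH^2)$.

\medskip
\noindent{\bf Step 1.} Tangent-tangent derivatives.
\medskip

If the vector fields $X$ and $X'$ are tangent to $\de\Omega$, then \eqref{gamma} gives
\begin{equation}\label{tangential}
H(X,X')=-\ip{\nabla_XX'}{\nabla u}=\gamma\,\nabla^2\rho(X,X')\qquad\text{on }\de\Omega.
\end{equation}
So these derivatives are bounded.

\medskip
\noindent{\bf Step 2.} Tangent-normal derivatives.
\medskip

Fix a smooth embedding of $\ov\Omega$ into some Euclidean space, and let $r$ be the Euclidean distance to $p$. Then $r$ is comparable to the Riemannian distance to $p$, and $r^2$ is smooth with $|\nabla r^2|\leq Cr$ and $|\nabla^2r^2|\leq C$.

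Let $V\in T_p\de\Omega$ be a unit vector. By the remark after \eqref{rotation trace}, there is $M\in\fu_p$ with $|M|\leq C$ such that $M\nabla\rho$ is the tangential part of $(\nabla^2\rho)V$. Using a chart and a cut-off function, choose a vector field $\xi$ on $\ov\Omega$ with
\[
\xi(p)=V,\qquad\nabla\xi(p)=M,\qquad\|\xi\|_{C^2(\ov\Omega)}\leq C.
\]
The function $\xi\rho$ vanishes at $p$, and for $X\in T_p\de\Omega$ we have
\[
X(\xi\rho)=\nabla^2\rho(V,X)-\ip X{M\nabla\rho}=0.
\]
By Taylor's theorem on $\de\Omega$,
\begin{equation}\label{xi u boundary}
|\xi u|=\gamma|\xi\rho|\leq Cr^2\qquad\text{on }\de\Omega.
\end{equation}

The spaces $\fu_x$ form a smooth vector bundle, so $\nabla\xi(x)$ lies within distance $Cr(x)$ of $\fu_x$. By \eqref{invariance} and \eqref{CS}, it follows that $|\tr(PH\nabla\xi)|\leq Cr\sqrt{\cF E}$. Hence \eqref{first derivative}, \eqref{L xi u} and the gradient bound give
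\[
|L(\xi u)|\leq C\cF+Cr\sqrt{\cF E}\leq r^2E+C\cF\qquad\text{in }\Omega.
\]
On the other hand, $L(r^2|\nabla u|^2)\geq r^2E-C\cF$ by Lemma \ref{two cases}(1). So the functions
\[
\Phi_\pm=\pm\xi u+r^2|\nabla u|^2-B_1r^2+B_2\rho
\]
satisfy $L\Phi_\pm\geq(B_2-CB_1-C)\cF$ for any constants $B_1,B_2>0$. By \eqref{xi u boundary}, we can choose a uniform $B_1$ so that $\Phi_\pm\leq0$ on $\de\Omega$. We then choose a uniform $B_2$ so that $L\Phi_\pm\geq0$ in $\Omega$. It follows that $\Phi_\pm\leq0=\Phi_\pm(p)$ on $\ov\Omega$. Since $\ip{M\nu}{\nabla u}=0$ at $p$, we conclude that
\[
0\leq\de_\nu\Phi_\pm(p)=\pm H(V,\nu)+B_2|\nabla\rho(p)|.
\]
Thus $|H(V,\nu)|\leq C$.

\medskip
\noindent{\bf Step 3.} The normal-normal derivative.
\medskip

We first show that $\gamma\geq C^{-1}$. Since $\min u=-1$ and $|\nabla u|\leq C$, we have $u\leq-\frac12$ on a ball of uniform radius $r_0$. Fix finitely many non-zero functions $0\leq\chi_i\in C_c^\infty(\Omega)$ such that every ball of radius $r_0$ contains the support of one of them. Let $v_i$ solve $\Delta v_i=\chi_i$ with zero boundary values, and scale $\chi_i$ so that $v_i\geq-\frac12$. For some $i$ we have $u\leq v_i$ on the support of $\chi_i$. As $u-v_i$ is subharmonic elsewhere, $u\leq v_i$ on $\ov\Omega$. The Hopf lemma, applied to the fixed functions $v_i$, now gives $\de_\nu u\geq\de_\nu v_i\geq C^{-1}$ on $\de\Omega$, as required.

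At $p$, write $H=H_0+s\,\nu\otimes\nu$ with $s=H(\nu,\nu)$. By Steps 1 and 2, $|H_0|\leq C$. In a unitary basis whose last vector is $\nu$, we have $(\nu\otimes\nu)^J=\operatorname{diag}(0,\dots,0,\frac12)$. Let $\Theta$ be the upper left $(n-1)\times(n-1)$ block of $(\nabla^2\rho)^J$. By \eqref{tangential}, the same block of $H^J$ is $\gamma\Theta$. Expanding $\sigma_m$ in principal minors, with $\sigma_0=1$, we find
\[
\tbinom nm\psi^m=\sigma_m(H_0^J)+\tfrac12\,s\,\gamma^{m-1}\sigma_{m-1}(\Theta).
\]
The number $\sigma_{m-1}(\Theta)$ is the derivative of $\sigma_m$ at $(\nabla^2\rho)^J$ with respect to the last diagonal entry. It is positive because $\rho$ is admissible, and it is at least $C^{-1}$ because $\de\Omega$ is compact. Therefore $|s|\leq C$.
\end{proof}

\section{Existence and Uniqueness of the Eigenfunction}\label{Existence}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main}, existence]
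Let $I$ be the set of $t\geq0$ for which the problem
\begin{equation}\label{path}
F(\nabla^2v)=h-tfv,\qquad v|_{\de\Omega}=0
\end{equation}
has a solution $v\in C^\infty(\ov\Omega)$ which is admissible on $\ov\Omega$. Since $h=F(\nabla^2\rho)$, we have $0\in I$. Any such solution is subharmonic, hence non-positive. By \eqref{concave}, $L_\rho v\geq F(\nabla^2v)\geq h=L_\rho\rho$, and so
\begin{equation}\label{v rho}
v\leq\rho.
\end{equation}

\medskip
\noindent{\bf Step 1.} $I$ is bounded.
\medskip

Let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$, with eigenfunction $\zeta>0$. If $v$ solves \eqref{path}, then Green's formula and \eqref{subharmonic} give
\[
\mu_1\int_\Omega(-v)\zeta\,\omega^n=\int_\Omega\zeta\Delta v\,\omega^n\geq2nt\min f\int_\Omega(-v)\zeta\,\omega^n.
\]
Thus $t\leq\mu_1/(2n\min f)$.

\medskip
\noindent{\bf Step 2.} $I$ is open in $[0,\infty)$.
\medskip

The linearization of \eqref{path} at a solution $v$ is $L_v+tf$. Since $L_vv=h-tfv$, for a small constant $\delta>0$ we have
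\[
(L_v+tf)(\delta-v)=\delta tf-h<0.
\]
By Lemma \ref{max principle} with $\vp=\delta-v$, the Dirichlet problem for $L_v+tf$ has trivial kernel. By the Fredholm alternative, this operator is an isomorphism from $\{z\in C^{2,\alpha}(\ov\Omega)\mid z|_{\de\Omega}=0\}$ onto $C^\alpha(\ov\Omega)$. The implicit function theorem gives admissible solutions for all nearby $t$, and they are smooth by Schauder theory.

\medskip
\noindent{\bf Step 3.} Passing to the limit.
\medskip

By Steps 1 and 2, $\lambda_1:=\sup I$ is positive and finite, and $\lambda_1\notin I$. Take $t_j\in I$ with $t_j\to\lambda_1$, and let $v_j$ be corresponding solutions. Put $\ve_j=1/\max|v_j|$ and $w_j=\ve_jv_j$. Then
\[
F(\nabla^2w_j)=\ve_jh-t_jfw_j,\qquad w_j|_{\de\Omega}=0,\qquad\min w_j=-1,
\]
and $\ve_j\leq1/\max|\rho|$ by \eqref{v rho}. By Theorem \ref{C2}, the $w_j$ are bounded in $C^2(\ov\Omega)$. After passing to a subsequence, $\ve_j\to\ve\geq0$ and $w_j\to u_1$ in $C^1(\ov\Omega)$. The limit $u_1$ belongs to $C^{1,1}(\ov\Omega)$, is subharmonic, vanishes on $\de\Omega$, and has minimum $-1$. In particular $u_1<0$ in $\Omega$.

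Suppose that $\ve>0$. Then the right-hand sides have a common positive lower bound on $\ov\Omega$. By Theorem \ref{EK}(2) and Schauder theory, $w_j\to u_1$ in $C^\infty(\ov\Omega)$. So $u_1/\ve$ is a smooth admissible solution of \eqref{path} with $t=\lambda_1$, contradicting $\lambda_1\notin I$.

Hence $\ve=0$. The right-hand sides converge uniformly to $-\lambda_1fu_1$, which is positive in $\Omega$. By Theorem \ref{EK}(1) and Schauder theory, $w_j\to u_1$ in $C^\infty_{\mathrm{loc}}(\Omega)$. Thus $u_1\in\mSH(\Omega)\cap C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$, and $(\lambda_1,u_1)$ solves \eqref{eigen}.
\end{proof}

\subsection{Uniqueness}
Let $(\lambda,u)$ be any solution of \eqref{eigen} with $\lambda>0$ and $u\in\mSH(\Omega)\cap C^2(\Omega)\cap C^0(\ov\Omega)$. As $u$ is subharmonic and non-constant, $u<0$ in $\Omega$. So $F(\nabla^2u)>0$, and $u$ is admissible on $\Omega$. The operator $L_u$ therefore has continuous coefficients and is locally uniformly elliptic in $\Omega$, and $(L_u+\lambda f)u=0$.

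\begin{lemma}\label{simple}
If $w\in C^2(\Omega)$ satisfies $w\leq0$ and $(L_u+\lambda f)w\geq0$, then $w=\theta u$ for a constant $\theta\geq0$.
\end{lemma}

\begin{proof}
Choose $0<\delta<\max|\rho|$ with $2\delta\lambda\max f<1$. Let $\theta\geq0$ be the minimum of $w/u$ on the compact set $\{\rho\leq-\delta\}$, and put $z=w-\theta u$. Then $z\leq0$ on this set, with equality at some point. Also $(L_u+\lambda f)z\geq0$ in $\Omega$, and $\limsup z\leq0$ at $\de\Omega$. On the collar $D=\{-\delta<\rho<0\}$, inequality \eqref{L rho} gives
\[
(L_u+\lambda f)(\delta-\rho)\leq-1+2\delta\lambda f<0.
\]
By Lemma \ref{max principle}, $z\leq0$ on $D$, and hence on $\Omega$. Now $L_uz\geq-\lambda fz\geq0$, and $z$ attains its maximum $0$ in $\Omega$. The strong maximum principle gives $z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, uniqueness]
Let $(\lambda,u)$ and $(\mu,w)$ be two solutions, labelled so that $\lambda\leq\mu$. By \eqref{concave},
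\[
L_uw\geq F(\nabla^2w)=-\mu fw\geq-\lambda fw.
\]
Lemma \ref{simple} gives $w=\theta u$. The normalization forces $\theta=1$, and then the equation gives $\mu=\lambda$.
\end{proof}

\begin{remark}
A separate result, \cite[Theorem 5.2]{CLM}, extends uniqueness to weak solutions $(\mu,w)$ with $w\neq0$ in the finite energy class $\mathcal E^1_m(\Omega)$. Lemma \ref{simple} shortens its proof too, if one keeps the two facts from pluripotential theory used there: integration by parts in $\mathcal E^1_m(\Omega)$, and the mixed Hessian inequality of Dinew--Lu \cite{DL15}. As in \cite{Le18,CLM}, these give
\begin{align*}
\lambda_1^m\int_\Omega(-w)(-u_1f)^m\omega^n
&=\int_\Omega(-u_1)\,\ddbar w\wedge(\ddbar u_1)^{m-1}\wedge\omega^{n-m}\\
&\geq\mu\lambda_1^{m-1}\int_\Omega(-w)(-u_1f)^m\omega^n.
\end{align*}
So $\mu\leq\lambda_1$, and by symmetry $\mu=\lambda_1$. The mixed inequality used in the display must then be an equality of measures. This says that $(L_{u_1}+\lambda_1f)w=0$ in the sense of distributions. By linear elliptic regularity $w$ is smooth in $\Omega$, and Lemma \ref{simple} shows that it is a multiple of $u_1$.
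\end{remark}

\end{document}
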